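\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}

\title[Rank jumps through Laurent coefficients of logarithms]
{Rank jumps for $A$-hypergeometric systems\\
through Laurent coefficients of logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Matusevich and Walther proved that for every $d\ge2$ some
$A$-hypergeometric system with a $d\times 2d$ matrix has rank at least
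$\vol(A)+d-1$. We give a short, self-contained proof for the same matrices
and parameters, in which one formula supplies all the required solutions.

The matrix encodes $d-1$ polynomials in one variable, and its volume is
their total number of roots. The circles through the $n$ roots of a
polynomial cut the punctured plane into $n+1$ annuli, and each annulus
carries a solution. So each polynomial contributes one to the jump.
\end{abstract}

\maketitle

\section{Introduction}

Many classical hypergeometric functions are coefficients in the expansion of
an elementary function. Bessel functions, for instance, are the Laurent
coefficients of $\exp(x(t-t^{-1})/2)$. Their differential equations can then
be checked on the elementary function, before any coefficient is taken. This
works especially well for the $A$-hypergeometric systems of Gelfand, Graev,
Kapranov and Zelevinsky \cite{GGZ,GKZ89}, as a small case shows.

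\begin{example}
Suppose that $f=x_0+x_1t+x_2t^2$ has roots $\rho,\rho'$ with
$|\rho|<|\rho'|$. On the annulus $|\rho|<|t|<|\rho'|$ the function
\[
f/t=-x_2\rho'\,(1-\rho/t)(1-t/\rho')
\]
has a logarithm, in which $t^{-1}$ has coefficient $-\rho$. The operators
$\del^2/\del x_0\del x_2$ and $\del^2/\del x_1^2$ both send $\log(f/t)$ to
$-t^2/f^2$. Therefore they also agree on the root $\rho$.
\end{example}

In general, let $A=(a_{l,j})$ be an integer $d\times n$ matrix of rank $d$,
and let $\beta\in\CC^d$. Write $\del_j=\del/\del x_j$, and
$\del^v=\del_1^{v_1}\cdots\del_n^{v_n}$ for $v\in\NN^n$. Put
$E_l=\sum_j a_{l,j}x_j\del_j$.

\begin{definition}
The \emph{$A$-hypergeometric system} $H_A(\beta)$ consists of the
\emph{homogeneity conditions} and the \emph{toric equations}
\begin{align*}
E_l\varphi&=\beta_l\varphi &&(1\le l\le d),\\
\del^v\varphi&=\del^w\varphi &&(v,w\in\NN^n,\ Av=Aw).
\end{align*}
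Its \emph{rank} is the dimension of its space of holomorphic solutions near
a generic point of $\CC^n$. The \emph{simplicial volume} $\vol(A)$ is $d!$
times the Euclidean volume of the convex hull of the origin and the columns
of $A$.
\end{definition}

Assume that the columns of $A$ generate $\ZZ^d$ and lie in a hyperplane that
misses the origin. Then the rank equals $\vol(A)$ for generic $\beta$
\cite{GKZ89,Ado}, and it is never smaller \cite{SST}. Sturmfels and Takayama
\cite{ST} found the first case in which it is larger. The parameters where
such a jump occurs were determined in \cite{CDD} for $d=2$ and in \cite{MMW}
for all $d$.

\textbf{Question A:} How large can a rank jump be?

Matusevich and Walther \cite{MW} showed that it can reach $d-1$; see
Theorem~\ref{thm:main} below. They start from the five independent solutions
of \cite{ST}, three of which are infinite series. To these they add Laurent
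polynomials, whose toric equations they verify by a case analysis in
$\ker_\ZZ(A)$.

Two other routes are now available. The rank formulas of Okuyama \cite{Oku}
and Berkesch \cite{Ber} compute jumps exactly, by homological methods.
Fern\'andez-Fern\'andez \cite{Fer} observed that rank and volume are
multiplicative under direct sums, and so obtained $d\times2d$ matrices whose
jumps even grow exponentially. Hers is the shortest earlier argument that we
know. It amplifies jumps that are already established, however, and takes the
case $d=2$ from \cite{ST} and the case $d=3$ from \cite{MW}.

\textbf{Question B:} Can the jump be seen directly, with no rank formula and
no known jump to start from?

We answer this by giving a new proof of the following result.

\begin{theorem}[Matusevich--Walther \cite{MW}]\label{thm:main}
For every integer $d\ge2$ there are a matrix $A_d\in\NN^{d\times2d}$ and a
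parameter $\beta_{(d)}\in\NN^d$ with
\[
\rk(H_{A_d}(\beta_{(d)}))-\vol(A_d)\ge d-1.
\]
\end{theorem}

Each of our solutions is the coefficient of $t^2$ in a function
$f_1\log(f_k/t^m)$, where $f_1$ and $f_k$ are polynomials in $t$. The chain
rule gives the differential equations, and Cauchy's formula gives linear
independence. No theorem about hypergeometric systems is used, and the case
$d=2$ is proved along with all the others. The whole proof is in
Section~\ref{sec:proof}; Section~\ref{sec:example} only illustrates it.

The matrices and parameters are those of \cite{MW}, and the method also has
predecessors. Encoding several polynomials in one matrix, and checking the
equations under an integral sign, are standard from the theory of Euler
integrals \cite{GKZ90}. Passare and Rullg\aa rd \cite{PR} studied the
constant term of $\log(f/t^m)$ and its hypergeometric equations in their work
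on amoebas. Our solutions are derivatives at $\varepsilon=0$ of the
integrals $\oint f_1\,(f_k/t^m)^\varepsilon\,t^{-3}dt$, up to a constant
factor, so they are instances of the classical parametric differentiation
described in \cite{BFM}. For $d=2$, solutions at a rank jump were obtained
from the roots of a polynomial in \cite{CDD} and from meromorphically
continued Euler--Mellin integrals in \cite{BFP,BFM}. What we have not found
in the literature is the assignment of one solution to each annulus in the
family of \cite{MW}, with the resulting proof of Theorem~\ref{thm:main}.

\section{The quartic example}\label{sec:example}

The construction is easiest to picture for the system of \cite{ST}.

\begin{example}\label{ex:0134}
Let
\[
A=\begin{pmatrix}1&1&1&1\\0&1&3&4\end{pmatrix},\qquad \beta=(1,2),\qquad
f=x_0+x_1t+x_3t^3+x_4t^4 .
\]
The volume is $4$, the number of roots of $f$. If the roots have distinct
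nonzero absolute values, then the circles through them, centered at $0$, cut
$\CC\setminus\{0\}$ into five annuli. Number these $m=0,\dots,4$ from the
inside out. On annulus $m$ the function $f/t^m$ has a logarithm, and we let
$\varphi_m$ be the coefficient of $t^2$ in the Laurent expansion of
$f\log(f/t^m)$ there. Expanding at $0$ and at $\infty$ gives
\[
\varphi_0=\frac{x_1^2}{2x_0},\qquad \varphi_4=\frac{x_3^2}{2x_4},
\]
which are, up to a scalar, the two Laurent monomial solutions of \cite{ST}.

One might expect the logarithm to spoil homogeneity, because rescaling $f$ or
$t$ adds a constant to it. But this changes $f\log(f/t^m)$ by a constant
multiple of $f$, and \emph{$f$ has no $t^2$ term}. For this reason all five
annuli give solutions, one more than the volume.
\end{example}

\section{Constructing the solutions}\label{sec:proof}

Fix $d\ge2$. Let $S_1=\{0,1,3,4\}$, let $S_k=\{0,1\}$ for $2\le k\le d-1$,
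and put $n_k=\max S_k$. With $e_1,\dots,e_d$ the standard basis of $\ZZ^d$,
let $\beta=e_1+2e_d$ and let $A$ have the $2d$ columns
\[
e_k+je_d\qquad(1\le k\le d-1,\ j\in S_k).
\]
These columns generate $\ZZ^d$. Adding rows $2,\dots,d-1$ to the first row
turns $A$ into the matrix of \cite{MW} and changes neither $\beta$, nor the
solutions, nor the volume.

We write $x_{k,j}$ and $\del_{k,j}$ for the variable and the derivation
belonging to the column $e_k+je_d$, and set
\[
f_k=f_k(x,t)=\sum_{j\in S_k}x_{k,j}\,t^j .
\]
Theorem~\ref{thm:main} follows from this more precise statement.

\begin{theorem}\label{thm:precise}
For this $A$ and $\beta$ one has $\vol(A)=d+2$ and
$\rk(H_A(\beta))\ge2d+1$.
\end{theorem}

We compute the volume, write down the solutions, and show that they are
independent.

\begin{lemma}\label{lem:volume}
$\vol(A)=n_1+\dots+n_{d-1}=d+2$.
\end{lemma}

\begin{proof}
Let $\Delta=\{y\in\RR_{\ge0}^{d-1}:\sum y_k\le1\}$. The convex hull of the
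origin and the columns of $A$ is
$\{(y,z): y\in\Delta,\ 0\le z\le\sum n_ky_k\}$. Since
$\int_\Delta y_k\,dy=1/d!$, its Euclidean volume is $\sum n_k/d!$.
\end{proof}

Put $(\rho_0,\dots,\rho_4)=(0,1,2,-4,-10)$. Since
\[
(t-1)(t-2)(t+4)(t+10)=t^4+11t^3-92t+80
\]
has no $t^2$ term, there is a point $x^\circ\in\CC^{2d}$ with
$f_k(x^\circ,t)=(t-\rho_1)\cdots(t-\rho_{n_k})$ for every $k$. For
$0\le m\le4$, choose a circle $C_m$ centered at $0$ that has
$\rho_0,\dots,\rho_m$ inside and the other $\rho_s$ outside.

For $0\le m\le n_k$, the function $f_k(x^\circ,t)/t^m$ has winding number
zero along $C_m$, so it has a holomorphic logarithm near $C_m$. Adding the
principal logarithm of $f_k(x,t)/f_k(x^\circ,t)$ gives a holomorphic branch
of $\log(f_k/t^m)$ for $t$ near $C_m$ and $x$ in a small ball $U$ around
$x^\circ$. Let
\[
[g]_m=\frac1{2\pi i}\oint_{C_m}g\,\frac{dt}{t^3}
\]
denote the coefficient of $t^2$ in the Laurent expansion of $g$ near $C_m$.
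This operation commutes with differential operators in $x$, and
\begin{equation}\label{eq:coefficient}
[t\del_tg]_m=2[g]_m,\qquad [f_1]_m=0 .
\end{equation}

\begin{lemma}\label{lem:solutions}
The functions
\[
\varphi_{k,m}=\bigl[\,f_1\log(f_k/t^m)\,\bigr]_m
\qquad(1\le k\le d-1,\ 0\le m\le n_k)
\]
are holomorphic solutions of $H_A(\beta)$ on $U$.
\end{lemma}

\begin{proof}
Let $g=f_1\log(f_k/t^m)$. For fixed $t$ we have locally
$g=\Phi(f_1,\dots,f_{d-1})$, where $\Phi(y)=y_1\log(y_k/t^m)$. By the chain
rule, $\del_{l,j}$ acts on such a composite as $t^j\del_{y_l}$. Hence for
$v\in\NN^{2d}$ and $b=Av$,
\begin{equation}\label{eq:chain}
\del^vg=t^{b_d}\,
\bigl(\del_{y_1}^{b_1}\cdots\del_{y_{d-1}}^{b_{d-1}}\Phi\bigr)
(f_1,\dots,f_{d-1}).
\end{equation}
The right side depends only on $Av$. So $g$ satisfies the toric equations,
and so does $[g]_m$.

Next, $E_lf_k=\delta_{lk}f_k$ for $l<d$, and $E_df_k=t\del_tf_k$, where
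$\delta$ is the Kronecker symbol. It follows that
\[
E_lg=\delta_{l1}\,g+\delta_{lk}\,f_1\quad(l<d),\qquad
E_dg=t\del_tg+mf_1 .
\]
By \eqref{eq:coefficient}, $E_l[g]_m=\delta_{l1}[g]_m$ for $l<d$ and
$E_d[g]_m=2[g]_m$. These are the homogeneity conditions.
\end{proof}

\begin{lemma}\label{lem:independent}
The functions $\varphi_{k,m}$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum c_{k,m}\varphi_{k,m}=0$, and fix $l\le d-1$. For every
$k$, including $k=1$, we have
$\del_{y_1}\del_{y_l}\bigl(y_1\log(y_k/t^m)\bigr)=\delta_{lk}/y_l$. So by
\eqref{eq:chain}, applying $\del_{1,j}\del_{l,j'}$ to the relation gives
\begin{equation}\label{eq:relation}
\sum_{m=0}^{n_l}c_{l,m}\,[h/f_l]_m=0
\end{equation}
for $h=t^{j+j'}$, whenever $j\in S_1$ and $j'\in S_l$. As
$S_1+S_l=\{0,1,\dots,n_l+4\}$, equation \eqref{eq:relation} holds for every
polynomial $h(t)$ of degree at most $n_l+4$.

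Now set $x=x^\circ$. For $0\le s\le n_l$ take $h=t^3f_l/(t-\rho_s)$, which is
a polynomial of degree $n_l+2$. Then
\[
[h/f_l]_m=\frac1{2\pi i}\oint_{C_m}\frac{dt}{t-\rho_s}
=\begin{cases}1&\text{if } m\ge s,\\ 0&\text{if } m<s.\end{cases}
\]
Thus $c_{l,s}+\dots+c_{l,n_l}=0$ for each such $s$, and all $c_{l,m}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
By Lemmas~\ref{lem:solutions} and~\ref{lem:independent} and the identity
theorem, the $\varphi_{k,m}$ are independent solutions near every point of
$U$, in particular near a generic one. With Lemma~\ref{lem:volume} this gives
\[
\rk(H_A(\beta))\ \ge\ \sum_{k=1}^{d-1}(n_k+1)\ =\ \vol(A)+d-1\ =\ 2d+1 .
\qedhere
\]
\end{proof}

\begin{remark}
The $2d-2$ Laurent polynomial solutions of \cite{MW} come from the innermost
and outermost annuli of the $f_k$. For $k=1$ we saw this in
Example~\ref{ex:0134}. For $k\ge2$, expansion at $0$ and at $\infty$ gives
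the remaining ones:
\[
\varphi_{k,0}=\frac{x_{1,1}x_{k,1}}{x_{k,0}}
-\frac{x_{1,0}x_{k,1}^2}{2x_{k,0}^2},\qquad
\varphi_{k,1}=\frac{x_{1,3}x_{k,0}}{x_{k,1}}
-\frac{x_{1,4}x_{k,0}^2}{2x_{k,1}^2}.
\]
\end{remark}

\end{document}
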